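\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{prob}{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\RM}{R^{\times}}
\newcommand{\SM}{S^{\times}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{On the first-order classification of groups of triangular matrices over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T_n(R)$, $n\geq 3$, be the group of invertible upper triangular matrices over a commutative ring $R$. We determine all groups elementarily equivalent to $T_n(R)$ for a class of rings that contains every integral domain, every Noetherian ring and every ring without additive $2$-torsion. They are the pure abelian deformations $T_n(S,f,Z)$ with $S\equiv R$ and $Z\equiv\RM$. For an arbitrary commutative ring we show that these are exactly the abelian deformations elementarily equivalent to $T_n(R)$, and that $T_n(R)$ determines $R$ up to isomorphism. Some hypothesis is needed for the classification: over a certain von Neumann regular ring, the theory of $T_n(R)$ has a model which is not an abelian deformation.
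\end{abstract}

\section{Motivation}

The first-order classification problem for a group $G$ asks for an algebraic description of all groups elementarily equivalent to $G$. For a matrix group over a ring $R$, the expected answer consists of groups of the same kind over rings $S\equiv R$, possibly with some cohomological twisting. Belegradek \cite{Bel}, building on Mal'cev \cite{Mal}, obtained results of this form for unitriangular groups. For Chevalley groups see Bunina and Gvozdevsky \cite{BG}.

Miasnikov and Sohrabi \cite{MS16} took up the problem for the solvable groups $T_n(R)$, $n\geq3$, and introduced abelian deformations for the purpose. Their main theorem is a necessary condition: if $R$ is an integral domain of characteristic zero, then every model of the theory of $T_n(R)$ is an abelian deformation of some $T_n(S)$ with $S\equiv R$. They give a necessary and sufficient condition when $R$ also has only finitely many roots of unity. They returned to rings of algebraic integers in \cite{MS20} and to fields in \cite{MS24}. The latter paper enlarges the notion of deformation and proves the necessary condition for infinite fields of characteristic $\neq2$. It obtains full characterizations for algebraically closed fields, real closed fields, and number fields and similar fields. Two questions are left by this work.

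\begin{prob}\label{p1} Given a commutative ring $R$, which abelian deformations are elementarily equivalent to $T_n(R)$?\end{prob}

\begin{prob}\label{p2} Is every group elementarily equivalent to $T_n(R)$ an abelian deformation?\end{prob}

We solve Problem~\ref{p1} for all commutative rings. We answer Problem~\ref{p2} positively under a weak finiteness condition, which holds for all integral domains and all Noetherian rings in any characteristic, and negatively in general. We do not describe the additional models that can occur when the condition fails.

Three ideas are borrowed. The interpretation of the ring is Mal'cev's \cite{Mal}, the plan of putting coordinates on the central quotient is from \cite{MS24}, and the splitting of extensions in saturated ultrapowers is used as in \cite{MS16}. The main new difficulty is to recover the ring. In \cite{MS16} this is reduced, through the Fitting subgroup, to Belegradek's theorems on $UT_n(R)$. When $R$ has nonzero nilpotent elements the Fitting subgroup contains nonscalar diagonal matrices, and a different argument is required.

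Section~\ref{prelim:sec} fixes the notation and states the results.

\section{Preliminaries and the main results}\label{prelim:sec}

\subsection{Preliminaries}

\subsubsection{Groups and rings}
Throughout, $n\geq3$ and rings are commutative with $1\neq0$. We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. The center, the derived subgroup and the terms of the lower central series of $G$ are $Z(G)$, $G'$ and $\gamma_l(G)$, with $\gamma_1(G)=G$.

The unitriangular and diagonal subgroups of $T_n(R)$ are $UT_n(R)$ and $D_n(R)$. We identify $\RM$ with the group of invertible scalar matrices. Let $e_{ij}$ be the matrix units. For $i<j$ put $t_{ij}(\alpha)=1+\alpha e_{ij}$, $t_{ij}=t_{ij}(1)$ and $T_{ij}=t_{ij}(R)$. The diagonal matrix $d_i(u)$ has $u$ in place $i$ and $1$ elsewhere. The $(1,n)$ entry of a matrix is called its \emph{corner}. Put
\[B_n(R)=D_n(R)/\RM,\qquad PT_n(R)=T_n(R)/\RM=B_n(R)\ltimes UT_n(R).\]
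The map $g\mapsto(g\RM,g_{11})$ is an isomorphism
\begin{equation}\label{product:eq}
T_n(R)\cong PT_n(R)\times\RM.
\end{equation}

Let $I(R)$ be the ideal generated by all $u-1$ with $u\in\RM$, and let
\[A(R)=\Ann I(R)=\{a\in R: ua=a\text{ for all }u\in\RM\}.\]
The ideal $I(R)$ contains $2$ and all nilpotent elements. In particular $A(R)$ and $R/I(R)$ are vector spaces over $\F_2$. We set $I(R)^l=R$ for $l\leq0$.

Call $R$ \emph{admissible} if $I(R)$ either is finitely generated or contains a finitely generated ideal with zero annihilator. Noetherian rings are admissible. So is every ring with a unit $u$ such that $u-1$ is not a zero divisor. This covers rings without additive $2$-torsion and algebras over fields other than $\F_2$. Every integral domain is admissible, since either it has such a unit or $I(R)=0$.

\subsubsection{Extensions and abelian deformations}
Let $S$ be a ring, $Z$ an abelian group, and $f$ a symmetric 2-cocycle on $B_n(S)$ with values in $Z$. It defines an extension of abelian groups
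\[1\to Z\to E\to B_n(S)\to1,\]
which splits exactly when $f$ is a coboundary. The group $E$ acts on $UT_n(S)$ through $B_n(S)$. Following \cite{MS16,MS24}, the group
\[T_n(S,f,Z)=E\ltimes UT_n(S)\]
is called an \emph{abelian deformation} of $T_n(S)$. If $f$ is a coboundary, it is isomorphic to $PT_n(S)\times Z$. The group $T_n(S)$ itself arises from $E=D_n(S)$.

We call $f$, and the deformation, \emph{pure} if $Z$ is a pure subgroup of $E$, that is, $Z\cap E^l=Z^l$ for all $l\geq1$. As in \cite{MS16}, $f$ is \emph{CoT} if its restriction to the torsion subgroup of $B_n(S)$ is a coboundary.

\subsubsection{Model theory}
We use the following standard facts; see \cite{Hod} for background.
\begin{enumerate}
\item[(M1)] Elementarily equivalent structures have isomorphic ultrapowers (the Keisler--Shelah theorem \cite{Sh}).
\item[(M2)] An ultrapower of an abelian group by a nonprincipal ultrafilter on $\N$ is $\aleph_1$-saturated. An $\aleph_1$-saturated abelian group is a direct factor of every abelian group in which it is pure \cite{EF}.
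\item[(M3)] Direct products preserve elementary equivalence.
\item[(M4)] Two structures joined by a nonempty back-and-forth system of partial isomorphisms are elementarily equivalent.
\end{enumerate}

\subsection{The main results}

\begin{thm}\label{main:thm}
Let $R$ be an admissible ring. A group $H$ is elementarily equivalent to $T_n(R)$ if and only if $H\cong T_n(S,f,Z)$, where $S\equiv R$, $Z\equiv\RM$ and $f$ is pure.
\end{thm}

For domains, purity turns out to be the condition used in \cite{MS16}. No restriction on the characteristic or on roots of unity is needed.

\begin{corollary}\label{domain:cor}
Let $R$ be any integral domain. Then $H\equiv T_n(R)$ if and only if $H\cong T_n(S,f,Z)$, where $S\equiv R$, $Z\equiv\RM$ and $f$ is CoT.
\end{corollary}

\begin{rem}
The statements in \cite{MS16} have $Z=\SM$. They must be amended to allow any $Z\equiv\RM$, as is done for fields in \cite{MS24}. Indeed, if $Z\equiv\Q^\times$ is uncountable, then $PT_n(\Q)\times Z\equiv T_n(\Q)$ by \eqref{product:eq}. This group is uncountable and has a countable central quotient, which is impossible for $T_n(S,f,\SM)$.
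\end{rem}

The next three statements hold for all commutative rings $R$ and $S$.

\begin{thm}\label{which:thm}
$T_n(S,f,Z)\equiv T_n(R)$ if and only if $S\equiv R$, $Z\equiv\RM$ and $f$ is pure.
\end{thm}

\begin{thm}\label{iso:thm}
$T_n(S,f,Z)\cong T_n(R)$ if and only if $S\cong R$, $Z\cong\RM$ and $f$ is a coboundary.
\end{thm}

\begin{corollary}\label{malcev:cor}
$T_n(R)\cong T_n(S)$ if and only if $R\cong S$, and $T_n(R)\equiv T_n(S)$ if and only if $R\equiv S$. The elementary theories of $T_n(R)$ and of $R$ have the same Turing degree.
\end{corollary}

The assumption $n\geq3$ is needed: the ring $\F_2[x]$ and a countably infinite Boolean ring have isomorphic groups $T_2$. Admissibility cannot be dropped from Theorem~\ref{main:thm} either.

\begin{thm}\label{counter:thm}
There is a ring $R$ of characteristic $2$, satisfying the identity $x^4=x$, with the following property. For every $n\geq3$ some group $H\equiv T_n(R)$ is not the product of an abelian subgroup and a nilpotent normal subgroup. In particular $H$ is not an abelian deformation of any $T_n(S)$.
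\end{thm}

Section~\ref{structure:sec} computes some subgroups of an abelian deformation. Section~\ref{models:sec} shows that, over an admissible ring, every model is an abelian deformation. Theorem~\ref{iso:thm} is proved in Section~\ref{iso:sec}. In Section~\ref{which:sec} we deduce Theorems~\ref{which:thm} and~\ref{main:thm} and the corollaries. Section~\ref{counter:sec} proves Theorem~\ref{counter:thm}.

\section{Commutators and centralizers in abelian deformations}\label{structure:sec}

Let $H=T_n(S,f,Z)=E\ltimes V$, where $V=UT_n(S)$. We use the following relations without comment:
\begin{gather*}
[t_{ij}(\alpha),t_{jl}(\beta)]=t_{il}(\alpha\beta),\qquad [t_{ij}(\alpha),t_{kl}(\beta)]=1\quad(j\neq k,\ i\neq l),\\
[t_{ij}(\alpha),p]=t_{ij}\big((u_i^{-1}u_j-1)\alpha\big)\quad\text{if $p\in E$ lies over }\diag(u_1,\dots,u_n).
\end{gather*}
Every $v\in V$ is the product of the $t_{ij}(v_{ij})$, taken row by row from the bottom up. For $g\in T_n(S)$ put $\hat g_{ij}=g_{11}^{-1}g_{ij}$. Matrix multiplication gives
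\begin{align}
t_{1i}(\alpha)^g&=1+\alpha\sum_{j\geq i}\hat g_{ij}e_{1j},\label{row:eq}\\
[g,d_1(u^{-1})]&=1+(u-1)\sum_{j\geq2}\hat g_{1j}e_{1j}.\label{first:eq}
\end{align}

\begin{lemma}\label{structure:lem}
\begin{enumerate}
\item[(a)] For $l\geq2$, $\gamma_l(H)$ consists of the $v\in V$ with $v_{ij}\in I(S)^{l-(j-i)}$ for all $i<j$.
\item[(b)] The centralizer of $\{t_{12},\dots,t_{1n}\}$ in $H$ is $Z\,T_{12}\cdots T_{1n}$. The centralizer of $\{t_{1n},\dots,t_{n-1,n}\}$ is $Z\,T_{1n}\cdots T_{n-1,n}$.
\item[(c)] $Z(H)=Z\times t_{1n}(A(S))$ and $Z(H)\cap H'=t_{1n}(A(S))$.
\item[(d)] Let $v\in Z(H')$ and $i<j$. Then $v_{ij}=0$ unless $i\leq2$ and $j\geq n-1$. Moreover $v_{ij}\in A(S)$ unless $(i,j)=(1,n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Both $H$ and $T_n(S)$ map onto $PT_n(S)$. These maps are injective on $V$, which contains both derived subgroups. So we may take $H=T_n(S)$. Let $\mathfrak J_l$ be the set of upper triangular matrices $x$ with $x_{ij}\in I(S)^{l-(j-i)}$ for $i\leq j$. Then $\mathfrak J_k\mathfrak J_l\subseteq\mathfrak J_{k+l}$ and $H\subseteq1+\mathfrak J_1$. The identity
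\[[g,h]-1=g^{-1}h^{-1}\big((g-1)(h-1)-(h-1)(g-1)\big)\]
gives $\gamma_l(H)\subseteq1+\mathfrak J_l$ by induction. For the converse, the relations show that $t_{ij}(\alpha(u_1-1)\cdots(u_k-1))\in\gamma_{j-i+k}(H)$ for all units $u_1,\dots,u_k$.

For the other parts, note that an upper triangular matrix $x$ commutes with $t_{kl}(\alpha)$ exactly when $\alpha$ annihilates $x_{kk}-x_{ll}$ and all off-diagonal entries of $x$ in column $k$ and in row $l$. This gives (b). Hence $Z(H)\leq Z\,T_{1n}$. Since $t_{1n}(\alpha)$ commutes with $E$ exactly when $\alpha\in A(S)$, we get (c).

In (d), commuting with $t_{kn}$ for $k\leq n-2$ and with $t_{1l}$ for $l\geq3$ gives the first assertion. Commuting with $t_{12}(I(S))$ and $t_{n-1,n}(I(S))$ gives the second.
\end{proof}

\begin{lemma}\label{nil:lem}
If $v$ lies in a nilpotent normal subgroup of $T_n(R)$, then its diagonal entries are congruent to one another modulo the nilradical of $R$.
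\end{lemma}

\begin{proof}
The left-normed commutator $[t_{i,i+1},v,\dots,v]$ with $l$ copies of $v$ is trivial for large $l$. Its $(i,i+1)$ entry is $(v_{ii}^{-1}v_{i+1,i+1}-1)^l$.
\end{proof}

\section{Models of the theory of $T_n(R)$ for admissible $R$}\label{models:sec}

In this section $R$ is admissible and $G=T_n(R)$. Choose units $\omega_1,\dots,\omega_m$ such that the ideal $I_0=(\omega_1-1,\dots,\omega_m-1)$ either equals $I(R)$ or has zero annihilator. In both cases $\Ann I_0=A(R)$.

``Definable'' will mean definable in $G$ with the parameters $t_{ij}$ and $d_i(\omega_l)$, where $\alpha\in R$ is coded by $t_{1n}(\alpha)$. For any ring $S$ put
\[Q_n(S)=T_n(S)/Z(T_n(S))=PT_n(S)/t_{1n}(A(S)).\]
The groups $PT_n(S)$ and $Q_n(S)$ are interpretable in $S$ by formulas that do not depend on $S$.

\begin{lemma}\label{coord:lem}
The set $T_{1n}$, the ring operations of $R$, and the natural map from $G$ to the interpreted group $Q_n(R)$ are definable.
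\end{lemma}

\begin{proof}
The subgroup $X=\RM T_{12}T_{1n}$ is the centralizer of all the $t_{1j}$ together with the $t_{kn}$, $3\leq k<n$. Likewise $Y=\RM T_{2n}T_{1n}$ is the centralizer of all the $t_{in}$ together with the $t_{1k}$, $3\leq k<n$. For $x\in\RM t_{12}(\alpha)T_{1n}$ and $y\in\RM t_{2n}(\beta)T_{1n}$ we have
\[[x,t_{2n}]=t_{1n}(\alpha),\qquad[t_{12},y]=t_{1n}(\beta),\qquad[x,y]=t_{1n}(\alpha\beta).\]
This defines $T_{1n}$ and the multiplication of $R$. Addition is the group operation.

For the same $x$ we have $[x,t_{2j}]=t_{1j}(\alpha)$ when $j\geq3$, and $[x,d_2(\omega_l)]=t_{12}((\omega_l-1)\alpha)$. Hence the injection
\[I_0\times R^{n-2}\to G,\qquad(\alpha_2,\dots,\alpha_n)\mapsto t_{12}(\alpha_2)\cdots t_{1n}(\alpha_n)=1+\sum_j\alpha_je_{1j}\]
is definable. So the matrix entries are definable functions on its image $K$.

Now let $g\in G$. By \eqref{row:eq}, $t_{1i}^g\in K$ for $i\geq3$, so $\hat g_{ij}$ is a definable function of $g$ for $i\geq3$. The same is true for $i=2$. If $I_0=I(R)$, the entries $\hat g_{2j}$ can be read from $t_{12}^{-1}t_{12}^g\in K$. If $\Ann I_0=0$, they are determined by the elements $t_{12}(\omega_l-1)^g\in K$.

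The mirror image of this argument uses the last column in place of the first row, with the formula
\[g\,t_{jn}(\alpha)g^{-1}=1+\alpha g_{nn}^{-1}\sum_{i\leq j}g_{ij}e_{in}.\]
It shows that $g_{nn}^{-1}g_{ij}$ is definable for $j\leq n-1$. Multiplying by $\hat g_{nn}$, we obtain every $\hat g_{ij}$ except the corner.

Finally, by \eqref{first:eq} the elements $[g,d_1(\omega_l)^{-1}]$ lie in $K$ and have corners $(\omega_l-1)\hat g_{1n}$. These determine $\hat g_{1n}$ modulo $A(R)$. By Lemma~\ref{structure:lem}(c), the data obtained determine the image of $g$ in $Q_n(R)$.
\end{proof}

\begin{lemma}\label{transfer:lem}
Let $H\equiv G$. There are a ring $S$, an embedding $s$ of its additive group into $H$, and an epimorphism $\kappa:H\to Q_n(S)$ with kernel $Z(H)$, such that:
\begin{enumerate}
\item[(a)] $Z(H)\cap H'=s(A(S))$.
\item[(b)] For all $i<n$ and $\sigma\in S$ there is $h\in H$ such that $h^2\in H'$ and $\kappa(h)$ is the image of $t_{i,i+1}(\sigma)$.
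\item[(c)] Let $F$ be the group of pairs $(h,p)\in H\times PT_n(S)$ such that $\kappa(h)$ is the image of $p$. If $a,b\in A(S)$ and $(s(a),t_{1n}(b))$ is a product of squares in $F$, then $a=b$.
\end{enumerate}
\end{lemma}

\begin{proof}
One first-order condition on the parameters says that the formulas of Lemma~\ref{coord:lem} define a ring $S$ on a subgroup, with the group operation as addition, and an epimorphism onto $Q_n(S)$ whose kernel is the center. We add finitely many further conditions, all true of the parameters in $G$. Some tuple of $H$ then satisfies their conjunction, and we use this tuple to define $S$, $s$ and $\kappa$.

For (a), require $s(A(S))$ to be the set of those commutators $[x,y]$ that are central. This holds in $G$ by Lemma~\ref{structure:lem}(c). Also, for each $l$, every central product of $l$ commutators in $G$ is a single commutator. These sentences have no parameters, so they all hold in $H$. This gives (a).

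For (b), require that $h$ can be chosen with $h^2$ a commutator. This holds in $G$ because $t_{i,i+1}(\alpha)^2=[t_{i,i+1}(-\alpha),d_{i+1}(-1)]$.

For (c), if $\Ann I_0=0$ we simply require $A(S)=0$. Suppose that $I_0=I(R)$. By Lemma~\ref{structure:lem}(a), every element of $G'$ is then a product of a bounded number of commutators. Since $[x,y]=x^{-2}(xy^{-1})^2y^2$, there is $N$ such that every product of squares in $G$ is a product of $N$ squares.

The group $F$ built from $G$ consists of the pairs $(g,g\RM t_{1n}(a))$ with $a\in A(R)$. The square of such a pair is $(g^2,g^2\RM)$, because $2a=0$. So in this group every product of $N+1$ squares is a product of $N$ squares, and (c) holds for products of $N$ squares. We require these two first-order conditions, which together imply (c).
\end{proof}

The tuple chosen in $H$ need not have the same type as the parameters in $G$. Thus we do not yet know that $S\equiv R$; this will come from Theorem~\ref{which:thm}.

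\begin{proposition}\label{models:prop}
If $R$ is admissible and $H\equiv T_n(R)$, then $H$ is an abelian deformation of $T_n(S)$ for some ring $S$.
\end{proposition}

\begin{proof}
Use the notation of Lemma~\ref{transfer:lem}, and put $A=A(S)$. We first lift $\kappa$ to $PT_n(S)$. Let $F^2$ be the subgroup generated by the squares in $F$, and let $L=s(A)\times t_{1n}(A)\leq F$. The homomorphism
\[L\to A,\qquad(s(a),t_{1n}(b))\mapsto b-a,\]
vanishes on $L\cap F^2$ by (c). Both $F/F^2$ and $A$ are vector spaces over $\F_2$, so it extends to a homomorphism $\psi:F\to A$. For $(h,p)\in F$ put
\[\phi(h)=p\,t_{1n}(-\psi(h,p)).\]
This does not depend on $p$. As $t_{1n}(A)$ is central, $\phi:H\to PT_n(S)$ is a homomorphism. It lifts $\kappa$, and $\phi(s(a))=t_{1n}(a)$ for $a\in A$. Hence $\phi$ is onto, and $Z=\ker\phi$ is central. By (a),
\begin{equation}\label{disjoint:eq}
Z\cap H'=1.
\end{equation}

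Let $\widetilde V=\phi^{-1}(UT_n(S))$. By Lemma~\ref{structure:lem}(a), $\widetilde V/H'Z\cong(S/I(S))^{n-1}$. This $\F_2$-space is spanned by the images of the elements $h$ provided by (b). Choose a set of these elements that maps bijectively onto a basis, and let $V$ be the subgroup generated by this set and $H'$. It is normal in $H$. The abelian group $V/H'$ is generated by involutions lifting a basis, so it maps isomorphically onto $\widetilde V/H'Z$. Thus $VZ=\widetilde V$ and $V\cap Z\leq H'\cap Z=1$. It follows that $\phi$ maps $V$ isomorphically onto $UT_n(S)$.

Let $E=\phi^{-1}(B_n(S))$. Then $E'\leq Z\cap H'$, so $E$ is an abelian extension of $Z$ by $B_n(S)$, by \eqref{disjoint:eq}. We have $H=EV$ and $E\cap V\leq Z\cap V=1$. Under $\phi$, the action of $E$ on $V$ becomes its action on $UT_n(S)$ through $B_n(S)$. So $H\cong T_n(S,f,Z)$ for a cocycle $f$ defining $E$.
\end{proof}

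\section{Proof of Theorem~\ref{iso:thm}}\label{iso:sec}

The ``if'' part follows from \eqref{product:eq}. For the converse we regard one group in two ways:
\[G=T_n(R)=E\ltimes V,\qquad V\cong UT_n(S).\]
We write $s_{ij}(\sigma)$, $s_{ij}=s_{ij}(1)$ and $S_{ij}=s_{ij}(S)$ for the transvections of $V$ and the subgroups they form. For $u\in\SM$ let $\varepsilon_i(u)\in E$ be a lift of $d_i(u)$. All of these are matrices over $R$. Matrix entries, sums and scalar multiples are always taken over $R$, and $t_{ij}$ denotes the usual transvection of $T_n(R)$. Lemma~\ref{structure:lem} applies to both descriptions of $G$.

Put
\[\Sigma=\{s_{1j}:j>1\}\cup\{s_{in}:i<n\},\qquad W=\{g-1:g\in S_{1n}\}.\]
We shall show that $W$ is a free $R$-module of rank one, and then that this module structure is compatible with the multiplication of $S$.

\begin{lemma}\label{W:lem}
\begin{enumerate}
\item[(a)] $W$ consists of the strictly upper triangular matrices $w$ that commute with $\Sigma$ and have all $w_{i,i+1}\in I(R)$. In particular it is an $R$-module.
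\item[(b)] If $w\in W$, then $w_{ij}=0$ unless $i\leq2$ and $j\geq n-1$. All entries other than the corner are nilpotent and lie in $A(R)$.
\item[(c)] $ww'=0$ for all $w,w'\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The centralizer of $\Sigma$ in $G$ is $Z\times S_{1n}$, and its intersection with $G'$ is $S_{1n}$. So (a) follows from the description of $G'$ over $R$.

Since $S_{1n}\leq Z(G')$, Lemma~\ref{structure:lem}(d) gives all of (b) except nilpotency. By Lemma~\ref{nil:lem}, modulo the nilradical each element of $V$ is a scalar multiple of a unitriangular matrix. So $S_{1n}=\gamma_{n-1}(V)$ lies in $T_{1n}$ modulo the nilradical, which completes (b).

An entry of $ww'$ is a sum of products $w_{ik}w'_{kj}$ with $i<k<j$. Neither factor is a corner. The first is nilpotent, so it lies in $I(R)$, and the second lies in $A(R)$. This proves (c).
\end{proof}

For a maximal ideal $\m$ of $R$, let $\Bbbk=R/\m$ and let $\pi:G\to T_n(\Bbbk)$ be reduction modulo $\m$. If $I(R)\subseteq\m$, then $\pi(G)=UT_n(\Bbbk)$. In that case, for $g,h\in G$ with $\pi(h)\in\gamma_{n-2}(UT_n(\Bbbk))$, we have
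\begin{equation}\label{pairing:eq}
\pi[g,h]=t_{1n}(\langle g,h\rangle),\qquad\langle g,h\rangle=g_{12}h_{2n}-g_{n-1,n}h_{1,n-1}\bmod\m.
\end{equation}
In particular every matrix of values $\langle g_a,h_b\rangle$ has rank at most $2$ over $\Bbbk$.

The next lemma is the main step.

\begin{lemma}\label{nondeg:lem}
For every maximal ideal $\m$ of $R$ we have $\pi(S_{1n})\neq1$.
\end{lemma}

\begin{proof}
If $I(R)\not\subseteq\m$, then $\pi(G')=UT_n(\Bbbk)$, and the claim follows from $\gamma_{n-1}(G')\leq\gamma_{n-1}(V)=S_{1n}$. So let $I(R)\subseteq\m$, and suppose that $\pi(S_{1n})=1$.

The element $t_{1n}$ lies in $Z(G')\cap\gamma_{n-1}(G)$, and $\pi(t_{1n})\neq1$. Write it as a product of transvections of $V$ and apply Lemma~\ref{structure:lem}(a),(d) over $S$. We find $i<j$ with $i\leq2$, $j\geq n-1$ and $(i,j)\neq(1,n)$, and an element $a\in S$, such that
\[\pi(s_{ij}(a))\neq1,\qquad a\in A(S)\cap I(S)^l,\qquad l=n-1-(j-i)\geq1.\]
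Note that $a^2=2a=0$, so $1+a$ is a unit equal to its inverse. If $j-i=1$, then either $n=4$ and $(i,j)=(2,3)$, or $n=3$. So there are three cases.

\medskip\noindent\emph{Case 1: $j-i\geq2$.}
The element $a$ is a sum of elements $b=(u-1)c$ with $u\in\SM$ and $c\in I(S)^{l-1}$. Choose one with $\pi(s_{ij}(b))\neq1$, and put
\begin{align*}
(g_1,g_2,g_3)&=\big(\varepsilon_j(u),\ s_{i,i+1},\ s_{j-1,j}\big),\\
(h_1,h_2,h_3)&=\big(s_{ij}(c),\ s_{i+1,j}(b),\ s_{i,j-1}(b)\big).
\end{align*}
Each $h_k$ lies in $\gamma_{n-2}(G)$, and $[g_k,h_k]=s_{ij}(\pm b)$. Also $[g_2,h_1]=[g_3,h_1]=[g_3,h_2]=1$. So the $3\times3$ matrix of pairings is triangular with nonzero diagonal entries. It has rank $3$, a contradiction.

\medskip\noindent\emph{Case 2: $n=4$ and $(i,j)=(2,3)$.}
Here $a\in I(S)^2$. In this case we read all entries modulo $\m$. The map $g\mapsto\bar g=(g_{12},g_{23},g_{34})$ is an epimorphism $G\to\Bbbk^3$. For $h=[x,g]$ we have
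\begin{equation}\label{four:eq}
(h_{13},h_{24})=(x_{12}g_{23}-x_{23}g_{12},\ x_{23}g_{34}-x_{34}g_{23}).
\end{equation}
If $x_{23}\neq0$, the right side is a surjective linear function of $\bar g$ with kernel $\Bbbk\bar x$.

The subgroup $N=S_{13}S_{14}S_{23}S_{24}$ is abelian and normal. We have $G=CN$, where $C$ is generated by $E$, $S_{12}$ and $S_{34}$. For $u\in\SM$ the element $p(u)=\varepsilon_3(u)\varepsilon_4(u)$ centralizes $C$ and acts on $N\cong S^4$ as multiplication by $u$.

Since $a\in I(S)^2$, it follows that $[G,p(1+a)]\leq\gamma_3(G)$. So $\pi(p(1+a))$ lies in the second center of $UT_4(\Bbbk)$, which is $\gamma_2(UT_4(\Bbbk))$. Also $[s_{23},p(1+a)]=s_{23}(a)$. By \eqref{pairing:eq}, the $(1,2)$ and $(3,4)$ entries of $s_{23}$ are not both zero.

For $x\in N$ and $g\in G$ the element $[x,g]\in N$ commutes with $s_{23}$. By \eqref{pairing:eq} again, the vectors \eqref{four:eq} for such $x$ and $g$ all lie on one line of $\Bbbk^2$. Therefore $x_{23}=0$, and $(x_{12},-x_{34})$ lies on that line. Thus $\bar N$ is contained in a line of $\Bbbk^3$.

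On the other hand, $s_{23}(a)$ is a product of elements $[[x,p(u)],p(u')]$ with $x\in S_{23}$. So some $\pi[x,p(u)]$ is not central. As $x_{23}=0$, formula \eqref{four:eq} gives $p(u)_{23}\neq0$. Since $C$ centralizes $p(u)$, the set $\bar C$ is contained in the line spanned by $\overline{p(u)}$. This contradicts $\Bbbk^3=\bar C+\bar N$.

\medskip\noindent\emph{Case 3: $n=3$.}
Put $x=s_{ij}$ and $g=s_{ij}(a)$, where $(i,j)$ is $(1,2)$ or $(2,3)$. Since $g\in G'$, we have $g_{12},g_{23}\in I(R)\subseteq\m$. Hence $g_{13}\notin\m$. Moreover $[g,G]\leq s_{13}(aS)\leq Z(G)$. Applying \eqref{first:eq} twice, we get $(u-1)(u'-1)g_{13}=0$ for all $u,u'\in\RM$. So the ideal $J=I(R)R_\m$ of the localization $R_\m$ satisfies $J^2=0$.

Name the two elements $\varepsilon_1(1+a)$ and $\varepsilon_3(1+a)$ as $p$ and $q$, so that $[x,p]=g$ and $[x,q]=1$. Then also $[p,q]=1$ and $[s_{13},q]=s_{13}(a)$. By \eqref{pairing:eq},
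\begin{equation}\label{det:eq}
x_{12}p_{23}-x_{23}p_{12}\notin\m.
\end{equation}

We now compare entries in $yq=qy$ over $R_\m$, for $y\in\{x,p\}$. Modulo $J$ these matrices are unitriangular, so the corners give $y_{12}q_{23}-y_{23}q_{12}\in J$. By \eqref{det:eq}, $q_{12},q_{23}\in J$. For $k=1,2$ the $(k,k+1)$ entries then give
\[y_{k,k+1}(q_{k+1,k+1}-q_{kk})=q_{k,k+1}(y_{k+1,k+1}-y_{kk})\in J^2=0.\]
By \eqref{det:eq}, one of $x_{k,k+1}$ and $p_{k,k+1}$ is a unit of $R_\m$. So over $R_\m$ the matrix $q$ has constant diagonal, and $q_{12},q_{23}\in J$. As $J^2=0$, it commutes over $R_\m$ with every element of $G'$.

In particular $s_{13}(a)=[s_{13},q]$ becomes trivial over $R_\m$. The commutator of $g$ with each element of $\Sigma=\{s_{12},s_{13},s_{23}\}$ is $1$ or $s_{13}(a)$. So $g$ commutes with $\Sigma$ over $R_\m$. Hence there is $r\in R\setminus\m$ such that $r(g-1)$ commutes with $\Sigma$ over $R$. By Lemma~\ref{W:lem}(a), $r(g-1)\in W$. Its corner $rg_{13}$ is not in $\m$, which contradicts $\pi(S_{1n})=1$.
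\end{proof}

\begin{lemma}\label{free:lem}
The map $w\mapsto w_{1n}$ is an isomorphism of $R$-modules $W\to R$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{W:lem}(b) and~\ref{nondeg:lem}, its image is an ideal contained in no maximal ideal. So it is onto.

Suppose that $0\neq w\in W$ and $w_{1n}=0$. All entries of $w$ lie in $A(R)$. Choose a maximal ideal $\m\supseteq\Ann(w)\supseteq I(R)$, and $\sigma\in S$ with $\pi(s_{1n}(\sigma))\neq1$. For $x=s_{12}$ and $y=s_{n-1,n}$ we have
\[\langle x,s_{2n}(\sigma)\rangle\neq0,\qquad\langle y,s_{2n}(\sigma)\rangle=0,\qquad\langle y,s_{1,n-1}(\sigma)\rangle\neq0.\]
Hence $\delta=x_{12}y_{n-1,n}-y_{12}x_{n-1,n}\notin\m$.

Let $v\in\{x,y\}$. Then $w$ commutes with $v$. It also commutes with the diagonal part of $v$, since units act trivially on $A(R)$. So it commutes with the strictly upper triangular part of $v$. Using Lemma~\ref{W:lem}(b), the corners give
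\[v_{12}w_{2n}=w_{1,n-1}v_{n-1,n}.\]
If $n\geq4$, the $(1,n-1)$ entries also give $v_{12}w_{2,n-1}=0$. These equations for $v=x$ and $v=y$ imply $\delta w=0$. This contradicts $\Ann(w)\subseteq\m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{iso:thm}]
Define $\theta:S\to W$ by $\theta(\sigma)=s_{1n}(\sigma)-1$. It is an additive bijection by Lemma~\ref{W:lem}(c).

Put $x=s_{12}$. For $s\in\Sigma$ we have $xs=sx(1+w')$ with $w'\in W$. So for $w\in W$,
\[(xw)s=xsw=sx(1+w')w=s(xw).\]
By Lemma~\ref{W:lem}(a), $xW\subseteq W$. By Lemma~\ref{free:lem} there is then $\lambda\in R$ with $xw=\lambda w$ for all $w\in W$. Taking $w$ with corner $1$, we see that $\lambda$ is congruent to $x_{11}$ modulo the nilradical. So $\lambda$ is a unit. The matrix $\nu=\lambda^{-1}x-1$ satisfies $\nu W=0$, and its diagonal entries are nilpotent by Lemma~\ref{nil:lem}.

For $r\in R$ the matrix $x_r=1+r\nu$ therefore lies in $G$. It commutes with $s_{12},\dots,s_{1n}$, because $x$ does. By Lemma~\ref{structure:lem}(b), there is $\rho(r)\in S$ with $x_r\in Z\,s_{12}(\rho(r))S_{13}\cdots S_{1n}$. For $y=s_{2n}(\sigma)$ this gives
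\[[x_r,y]=1+\theta(\rho(r)\sigma).\]
On the other hand $x^y=x(1+\theta(\sigma))=x+\lambda\theta(\sigma)$. Hence
\[x_r^y=x_r+r\theta(\sigma)=x_r(1+r\theta(\sigma)).\]
Comparing the two formulas, we obtain
\[\theta(\rho(r)\sigma)=r\,\theta(\sigma)\qquad(r\in R,\ \sigma\in S).\]

It follows that $\rho:R\to S$ is a unital ring homomorphism, and that $S$, viewed as an $R$-module through $\rho$, is isomorphic to $W\cong R$. So $\rho$ is injective and $S=\rho(R)\sigma_0$ for some $\sigma_0$. Then $\sigma_0$ is a unit, and $S=S\sigma_0^{-1}=\rho(R)$. Thus $R\cong S$.

Finally consider the homomorphism $\chi:G\to\RM$, $\chi(g)=g_{11}$. By Lemma~\ref{structure:lem}(c) over $R$, it maps $Z(G)$ onto $\RM$ with kernel $Z(G)\cap G'$. By the same lemma over $S$, the subgroup $Z$ is a complement to this kernel in $Z(G)$. So $\chi$ maps $Z$ isomorphically onto $\RM$. Hence $E=Z\times(E\cap\ker\chi)$, and $f$ is a coboundary.
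\end{proof}

\section{Pure deformations and the proof of Theorem~\ref{main:thm}}\label{which:sec}

\begin{proof}[Proof of Theorem~\ref{which:thm}]
Let $H=T_n(S,f,Z)=E\ltimes UT_n(S)$, and denote ultrapowers by a star. Then $E^*$ is an abelian extension of $Z^*$ by $B_n(S^*)$, with some cocycle $f^*$, and
\[H^*\cong E^*\ltimes UT_n(S^*)=T_n(S^*,f^*,Z^*).\]
By \L o\'s's theorem, $f$ is pure if and only if $f^*$ is pure.

Suppose that $H\equiv T_n(R)$. By (M1) we may choose ultrapowers with $H^*\cong T_n(R)^*\cong T_n(R^*)$. By Theorem~\ref{iso:thm}, $S^*\cong R^*$, $Z^*\cong(\RM)^*$, and $f^*$ is a coboundary. Hence $S\equiv R$, $Z\equiv\RM$ and $f$ is pure.

Conversely, assume these three conditions and use a nonprincipal ultrafilter on $\N$. By (M2), $Z^*$ is a direct factor of $E^*$. By (M3) and \eqref{product:eq},
\[H\equiv H^*\cong PT_n(S^*)\times Z^*\equiv PT_n(R)\times\RM\cong T_n(R).\qedhere\]
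\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:thm}]
Combine Proposition~\ref{models:prop} with Theorem~\ref{which:thm}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{domain:cor}]
We must show that, when $Z\equiv\RM$, the cocycle $f$ is pure if and only if it is CoT. Purity means that each element of finite order in $B_n(S)$ lifts to an element of the same order in $E$. Equivalently, the extension splits over every finite subgroup of $B_n(S)$. So CoT cocycles are pure.

Conversely, let $f$ be pure. The equation $z^l=1$ has at most $l$ solutions in $\RM$, and hence in $Z$. So for each finite subgroup $C\leq B_n(S)$ the group $\mathrm{Hom}(C,Z)$ is finite, and the set of splittings over $C$ is finite and nonempty. These sets form an inverse system over a directed set, so their inverse limit is nonempty. An element of the limit is a splitting over the whole torsion subgroup.
\end{proof}

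\begin{proof}[Proof of Corollary~\ref{malcev:cor}]
The two equivalences are special cases of Theorems~\ref{iso:thm} and~\ref{which:thm}. From a group sentence $\varphi$ one computes a ring sentence $\varphi^\circ$ such that, for all rings $R$, $T_n(R)\models\varphi$ if and only if $R\models\varphi^\circ$. This gives one reduction.

The translation respects Boolean combinations, and two rings that agree on all the $\varphi^\circ$ are elementarily equivalent. By compactness, each ring sentence is equivalent to some $\varphi^\circ$ modulo the axioms of nonzero commutative rings. A suitable $\varphi$ is found by enumerating proofs. This gives the other reduction.
\end{proof}

\section{A model which is not an abelian deformation}\label{counter:sec}

We take $R$ to be a ring of functions and glue two groups of matrix-valued functions along an inner automorphism. The result has a diagonal subgroup locally, but not globally. The construction rests on the fact that a locally compact totally disconnected space can have nonzero first sheaf cohomology, a phenomenon studied by Wiegand \cite{W}. We include a proof of the instance we need.

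Let $\Lambda$ be an uncountable set, and let
\[X=(\N\cup\{\infty\})\times(\Lambda\cup\{\infty\})\]
be the product of the one-point compactifications of the discrete spaces $\N$ and $\Lambda$. Put $o=(\infty,\infty)$. The open sets
\[U_1=\N\times(\Lambda\cup\{\infty\}),\qquad U_2=(\N\cup\{\infty\})\times\Lambda\]
cover $X\setminus\{o\}$, and $U_1\cap U_2=\N\times\Lambda$ consists of isolated points. Split $\Lambda$ into two uncountable sets $\Lambda_0$ and $\Lambda_1$. Define $c:U_1\cap U_2\to\F_2$ by setting $c(m,\lambda)=1$ exactly when $m$ is odd and $\lambda\in\Lambda_1$.

\begin{lemma}\label{plank:lem}
There are no locally constant functions $c_i:U_i\to\F_4$ with $c=c_2-c_1$ on $U_1\cap U_2$.
\end{lemma}

\begin{proof}
Suppose there are. For each $m\in\N$ we have $c_1(m,\lambda)=c_1(m,\infty)$ for all but finitely many $\lambda$. So there are $\lambda_0\in\Lambda_0$ and $\lambda_1\in\Lambda_1$ with $c_1(m,\lambda_0)=c_1(m,\lambda_1)$ for every $m$. Then $c_2(m,\lambda_1)-c_2(m,\lambda_0)$ is the parity of $m$. But this difference is constant for large $m$.
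\end{proof}

Let $R$ be the ring of locally constant functions $r:X\to\F_4$ with $r(o)\in\F_2$. It satisfies $x^4=x$. Put $\Gamma=T_n(\F_4)$ and $\Gamma_0=UT_n(\F_2)=T_n(\F_2)$. Then $G=T_n(R)$ is the group of locally constant maps $g:X\to\Gamma$ with $g(o)\in\Gamma_0$.

For $x\in U_1\cap U_2$ put $\tau(x)=t_{1n}(c(x))$. These elements centralize $\Gamma_0$. Let $H$ be the group, under pointwise multiplication, of all triples $h=(h_0,h_1,h_2)$ such that:
\begin{itemize}
\item $h_0\in\Gamma_0$, and $h_i:U_i\to\Gamma$ is locally constant for $i=1,2$;
\item $h_2=h_1^{\tau}$ on $U_1\cap U_2$;
\item for some compact open set $K\subseteq X\setminus\{o\}$ we have $h_i=h_0$ on $U_i\setminus K$, for $i=1,2$.
\end{itemize}

\begin{lemma}\label{bf:lem}
$H\equiv G$. Moreover, for each $x\in U_i$ the evaluation $h\mapsto h_i(x)$ maps $H$ onto $\Gamma$.
\end{lemma}

\begin{proof}
For a compact open $K\subseteq X\setminus\{o\}$, let $H_K$ consist of the $h\in H$ that satisfy the third condition with this $K$. Let $G_K$ consist of the $g\in G$ equal to $g(o)$ outside $K$. Then $H$ and $G$ are the directed unions of these subgroups.

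Let $K_1\subseteq U_1$ and $K_2\subseteq U_2$ be disjoint compact open sets with union $K$. Define a homomorphism $\Phi_{K_1,K_2}:H_K\to G_K$ by sending $h$ to the map equal to $h_i$ on $K_i$ and to $h_0$ outside $K$. It is an isomorphism. Indeed, the unique preimage of $g\in G_K$ is given by $h_0=g(o)$ and
\[h_1=\begin{cases}g^{\tau^{-1}}&\text{on }U_1\cap K_2,\\ g&\text{on }U_1\setminus K_2,\end{cases}\qquad
h_2=\begin{cases}g^{\tau}&\text{on }U_2\cap K_1,\\ g&\text{on }U_2\setminus K_1.\end{cases}\]
These maps are locally constant because the $K_i$ are closed and the points of $U_1\cap U_2$ are isolated. The equation $h_2=h_1^\tau$ is clear on $K$, and it holds outside $K$ because $\tau$ centralizes $\Gamma_0$. Taking $x\in K_i$ proves the assertion on evaluation.

Every compact open subset of $X\setminus\{o\}$ is a disjoint union of a compact open subset of $U_1$ and one of $U_2$, since it is covered by finitely many sets of these two kinds. Given a compact open $K'$ with $K\subseteq K'\subseteq X\setminus\{o\}$, apply this to $K'\setminus K$. We get a partition $K'=K_1'\cup K_2'$ with $K_i\subseteq K_i'\subseteq U_i$, and $\Phi_{K_1',K_2'}$ extends $\Phi_{K_1,K_2}$. So these isomorphisms form a back-and-forth system, and (M4) applies.
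\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter:thm}]
Suppose that $H=EV$, with $E$ abelian and $V$ nilpotent and normal. For $x\in U_i$ let $E_i(x)$ be the subgroup of $\Gamma$ generated by the scalars and by the values $h_i(x)$, $h\in E$. It is abelian.

By Lemmas~\ref{bf:lem} and~\ref{nil:lem}, the values at $x$ of the elements of $V$ have constant diagonal. Hence $E_i(x)$ maps onto $\Gamma/UT_n(\F_4)$, and so it contains a Sylow $3$-subgroup of $\Gamma$. The subgroup $D=D_n(\F_4)$ is a Sylow $3$-subgroup, and it is its own centralizer and its own normalizer. Therefore
\[E_i(x)=D^{v_i(x)}\quad\text{for a unique }v_i(x)\in UT_n(\F_4).\]

The map $v_i$ is locally constant on $U_i$. Indeed, $E_i(x)$ is generated by the scalars and the values at $x$ of finitely many elements of $E$. These elements have the same values at all points $y$ near $x$. So $E_i(x)\leq E_i(y)$ for such $y$, and the two groups have the same order.

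On $U_1\cap U_2$ we have $E_2(x)=E_1(x)^{\tau(x)}$, and hence $v_2=v_1\tau$. The corners $c_i$ of the matrices $v_i$ are thus locally constant functions with $c_2=c_1+c$. This contradicts Lemma~\ref{plank:lem}.
\end{proof}

\end{document}
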